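\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\AT}{AT}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Alon--Tarsi numbers of products with even cycles via doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Petrov and Gordeev:
if a graph $G$ has even degrees and its graph polynomial has a non-zero
almost central coefficient, then the graph polynomial of $G\square C_{2k}$
has a non-zero central coefficient. The proof is an induction on $k$ based
on one application of the binomial theorem, and it uses no linear algebra.
The same argument shows that for a product with $s$ even cycles it is
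enough to have a non-zero coefficient whose exponents are within $s$ of
the central ones.
\end{abstract}

\section{Introduction}

For variables $\x=(x_1,\ldots,x_n)$ and a multi-index
$\xi\in\mathbb{Z}_{\geqslant 0}^n$, put $\x^\xi=\prod_i x_i^{\xi_i}$ and
$|\xi|=\sum_i\xi_i$. Multi-indices are compared coordinatewise, and
$[\x^\xi]f$ stands for the coefficient of $\x^\xi$ in $f$.

\begin{theorem}[Combinatorial Nullstellensatz \cite{Alon}]\label{thm-cn}
If $f\in\mathbb{R}[\x]$ has degree $|\xi|$ and $[\x^\xi]f\ne0$, then $f$
takes a non-zero value on every grid
$A_1\times\dots\times A_n\subset\mathbb{R}^n$ with $|A_i|>\xi_i$ for
all $i$.
\end{theorem}

Our graphs are finite and loopless, and may have parallel edges. The path
$P_k$ has $k$ vertices, and the cycle $C_2$ is a pair of parallel edges.
A graph $G$ on vertices $v_1,\ldots,v_n$ determines, up to an irrelevant
sign, its \emph{graph polynomial}
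\[
F_G(\x)=\prod_{v_iv_j\in E(G)}(x_i-x_j).
\]
By Theorem~\ref{thm-cn}, if $[\x^\xi]F_G\ne0$, then $G$ is
\emph{$(\xi+1)$-choosable}: it can be properly colored from any lists
that offer $\xi_i+1$ colors to each $v_i$. This is the method of Alon and
Tarsi \cite{AT}. The least value of $1+\max_i\xi_i$ over all such $\xi$ is
the \emph{Alon--Tarsi number} $\AT(G)$, which is thus an upper bound for
the list chromatic number $\ch(G)$.

The Cartesian product $G\square B$ consists of copies of $G$, called
\emph{layers}, one for each vertex of $B$; every edge of $B$ gives a
matching between the corresponding vertices of two layers. Kaul and
Mudrock \cite{KM} found the Alon--Tarsi number of the product of an odd
cycle and a path, and Li, Shao, Petrov and Gordeev \cite{LSPG} found it
for the product of two cycles. Petrov and Gordeev \cite{PG} then proved a
general theorem on products with an even cycle. In their terminology,
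the coefficient $[\x^\xi]F_G$ is \emph{central} when every $\xi_i$ equals
$\deg_G(v_i)/2$, and \emph{almost central} when every $\xi_i$ differs from
$\deg_G(v_i)/2$ by at most $1$.

The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[\cite{PG}]\label{thm-main}
Assume that all degrees of $G$ are even and some almost central
coefficient of $F_G$ is non-zero. Let $H=G\square C_{2k}$, where
$k\geqslant1$. Then the central coefficient of $F_H$ is non-zero.
Consequently, $H$ is $(\deg_H/2+1)$-choosable, and
\[
\ch(H)\leqslant\AT(H)\leqslant\frac{\Delta(H)}2+1=\frac{\Delta(G)}2+2.
\]
\end{theorem}

The only earlier proof we know is that of \cite{PG}. It builds a transfer
matrix indexed by pairs of multi-indices, identifies the central
coefficient with the trace of its $2k$-th power, checks that the matrix is
symmetric or skew-symmetric, and applies the spectral theorem. We need no
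matrix, and we never expand $F_H$ layer by layer. Instead, we view the
hypothesis and the conclusion of Theorem~\ref{thm-main} as one and the
same property of a graph. This property survives passing to a subgraph,
and it survives joining a graph to its mirror image. So it travels along
the chain
\[
G=G\square P_1\ \to\ G\square C_2\ \supset\ G\square P_2\ \to\
G\square C_4\ \supset\ G\square P_3\ \to\ \cdots
\]

Several ingredients have earlier sources. The symmetry \eqref{eq-sym}
below is also the key fact in \cite{PG}, and Section~4.3 of that paper
uses it to see that the central coefficient of $F_G^2$ is, up to sign,
a sum of squares. Proposition~\ref{prop-sub} is a two-sided form of the
usual monotonicity of $\AT$. That gluing a graph to its mirror image
produces a sum of squares is the principle of reflection positivity
\cite{FLS,Szegedy}; repeated reflections are used for graph norm
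inequalities in \cite{CL}. Our induction is a graph counterpart of the
elementary proof that a non-zero real symmetric matrix is not nilpotent.
No result of these papers is assumed below.

\section{Coefficients as sums of squares}

Let $K$ be a graph on vertices $v_1,\ldots,v_n$, with degrees of any
parity, and write $F_K=\sum_\xi c_\xi\x^\xi$. For $c_\xi\ne0$, define the
\emph{opposite} multi-index $\bar\xi$ by
$\bar\xi_i=\deg_K(v_i)-\xi_i\geqslant0$. Picking the other term in every
factor of $F_K$ turns $\x^\xi$ into $\x^{\bar\xi}$, so
\begin{equation}\label{eq-sym}
|\bar\xi|=|\xi|=|E(K)|,\qquad c_{\bar\xi}=(-1)^{|E(K)|}c_\xi .
\end{equation}

Give each vertex $v_i$ a \emph{capacity}
$h_i=h(v_i)\in\mathbb{Z}_{\geqslant0}$. Throughout, a vertex keeps its
capacity in subgraphs, and all its copies get the same capacity. Say that
$\xi$ is \emph{admissible} if
\[
c_\xi\ne0,\qquad \xi\leqslant h,\qquad \bar\xi\leqslant h,
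\]
and that $K$ is \emph{good} if it has an admissible multi-index.

\begin{proposition}\label{prop-sub}
Every subgraph $L$ of a good graph $K$ is good.
\end{proposition}

\begin{proof}
Isolated vertices do not affect goodness, so assume $V(L)=V(K)$. Then
$F_K=F_LF_M$, where $M$ consists of the remaining edges. An admissible
$\xi$ therefore splits as $\alpha+\beta$ with $[\x^\alpha]F_L\ne0$ and
$[\x^\beta]F_M\ne0$. Taking opposites in $K$, $L$ and $M$ respectively
gives $\bar\xi=\bar\alpha+\bar\beta$. Hence
$\alpha\leqslant\xi\leqslant h$ and
$\bar\alpha\leqslant\bar\xi\leqslant h$.
\end{proof}

If $K$ is good, the numbers $m_i=2h_i-\deg_K(v_i)$ are non-negative. The
\emph{double} of $K$ is formed by two disjoint copies of $K$ and, for each
$i$, by $m_i$ edges between the two copies of $v_i$. Both of them then have
degree $2h_i$.

\begin{proposition}\label{prop-double}
The double $D$ of a good graph $K$ is good.
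\end{proposition}

\begin{proof}
The multi-index $(h,h)$ is its own opposite in $D$, so it suffices to show
that $\x^h\y^h$ has a non-zero coefficient in
\[
F_D(\x,\y)=F_K(\x)\cdot F_K(\y)\cdot\prod_{i=1}^n(x_i-y_i)^{m_i}.
\]
If the first two factors supply $\x^\xi$ and $\y^\eta$, the third must
supply $\x^{h-\xi}\y^{h-\eta}$. This requires $\xi,\eta\leqslant h$ and
$(h_i-\xi_i)+(h_i-\eta_i)=m_i$ for all $i$; that is, $\eta=\bar\xi$ and
$\xi$ is admissible. By the binomial theorem and \eqref{eq-sym},
\begin{equation}\label{eq-squares}
\begin{aligned}
[\x^h\y^h]F_D
&=\sum_{\xi\text{ admissible}}c_\xi\,c_{\bar\xi}\,(-1)^{|h|-|\bar\xi|}
  \prod_{i=1}^n\binom{m_i}{h_i-\xi_i}\\
&=(-1)^{|h|}\sum_{\xi\text{ admissible}}c_\xi^2\,
  \prod_{i=1}^n\binom{m_i}{h_i-\xi_i}.
\end{aligned}
\end{equation}
The last sum is non-empty, and each of its terms is positive.
\end{proof}

\section{Product with an even cycle}

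\begin{proposition}\label{prop-cycle}
If $G$ is good and $\deg_G(v)\leqslant2h(v)-2$ for all $v$, then
$G\square C_{2k}$ is good for all $k\geqslant1$.
\end{proposition}

\begin{proof}
Suppose that $G\square P_k$ is good, as it is for $k=1$. By the degree
condition, in its double each vertex of the first or last layer is joined
to its twin at least once, and at least twice if $k=1$. So the double
contains $G\square C_{2k}$, which in turn contains $G\square P_{k+1}$,
since $k+1\leqslant2k$. Both graphs are good by
Propositions~\ref{prop-double} and~\ref{prop-sub}, and the claim follows
by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $h=\deg_G/2+1$. The inequalities $\xi,\bar\xi\leqslant h$ say exactly
that $[\x^\xi]F_G$ is almost central. Thus $G$ is good, and by
Proposition~\ref{prop-cycle} so is $H$. An admissible $\xi$ for $H$
satisfies $\xi,\bar\xi\leqslant h$ and $\xi+\bar\xi=\deg_H=2h$, whence
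$\xi=\deg_H/2$. So the central coefficient of $F_H$ is non-zero. The other
assertions follow from Theorem~\ref{thm-cn} and the definition of $\AT$.
\end{proof}

\begin{remark}
Some edges of $G$ may be given the factor $x_i+x_j$ instead of $x_i-x_j$,
in the same way in every layer. The signs in \eqref{eq-sym} and in the
last line of \eqref{eq-squares} may then change, but they remain
independent of $\xi$. So the proof also covers the generalized graph
polynomials of \cite[Remark~1]{PG}.
\end{remark}

\section{Applications}

Proposition~\ref{prop-cycle} has no parity assumption and allows spare
capacity, so it can be iterated. Fix $s\geqslant1$ and let
$T=C_{2k_1}\square\dots\square C_{2k_s}$. Each cycle raises all degrees
by $2$, so $s$ applications of the proposition give:
\begin{equation}\label{eq-iter}
\text{if $G$ is good and $\deg_G\leqslant2h-2s$, then $G\square T$ is good.}
\end{equation}
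For lower bounds we use $\AT(K)\geqslant1+|E(K)|/|V(K)|$, which holds
because every monomial of $F_K$ has degree $|E(K)|$.

\subsection{Coefficients farther from the center}

\begin{corollary}
Let all degrees of $G$ be even. The central coefficient of
$F_{G\square T}$ is non-zero if and only if $[\x^\xi]F_G\ne0$ for some
$\xi$ with $|\xi_i-\deg_G(v_i)/2|\leqslant s$ for all $i$.
\end{corollary}

\begin{proof}
For $h=\deg_G/2+s$, the first condition says that $G\square T$ is good,
and the second says that $G$ is good. They are equivalent by
Proposition~\ref{prop-sub} and \eqref{eq-iter}.
\end{proof}

The condition on $G$ is automatic when $\Delta(G)\leqslant2s$. For
instance, a product of $s$ even cycles and $r\leqslant s$ odd cycles of
arbitrary lengths has Alon--Tarsi number $r+s+1$. In \cite{PG} this value
is obtained for all $r$, provided that the odd lengths $2l_j+1$ satisfy
$\sum_j1/l_j\leqslant1$.

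\subsection{Complete graphs}

For $s=1$ and $n\geqslant3$, the next formula appears in
\cite[Section~4.3]{PG}.

\begin{corollary}
$\AT(K_n\square T)=\max\bigl(n,\ \lfloor n/2\rfloor+s+1\bigr)$.
\end{corollary}

\begin{proof}
Give every vertex the capacity $h=\max(n-1,\lfloor n/2\rfloor+s)$. Since
$h\geqslant n-1$, the graph $K_n$ is good. Since $2h-2s\geqslant n-1$,
statement \eqref{eq-iter} yields $\AT(K_n\square T)\leqslant h+1$. For the
reverse inequality, note that $K_n\square T$ needs at least $n$ colors
and has $(n-1)/2+s$ edges per vertex.
\end{proof}

\end{document}
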